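\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ee}{\varepsilon}
\newcommand{\ddb}{\mathrm{i}\partial\bar\partial}
\newcommand{\inner}[2]{\langle {#1},{#2}\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\st}{st}

\title[Laplace spectrum of K\"ahler--Einstein hypersurfaces]
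{Laplace spectrum of Calabi--Yau and Fano hypersurfaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the low Laplace spectrum of the K\"ahler--Einstein metric on a random Calabi--Yau or Fano hypersurface in a compact Hermitian symmetric space of large dimension, when the degree is comparable to the anticanonical one.
It agrees, with multiplicities, with the spectrum of the ambient space, whatever the Einstein constant $E$ of the hypersurface may be.
Consequently, the ratios $\lambda_1/E$ of K\"ahler--Einstein Fano manifolds are dense in $[2,\infty)$, and their supremum over $n$-folds with very ample anticanonical bundle is $(2+o(1))n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the Laplace eigenvalues of a closed connected Einstein manifold with Einstein constant $E\geq 0$.
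Lower bounds for $\lambda_1$ in terms of $E$ are classical.
Lichnerowicz's theorem gives $\lambda_1>E$.
If the metric is K\"ahler and $E>0$, then $\lambda_1\geq 2E$, with equality exactly when there is a non-zero holomorphic vector field \cite{Matsushima}.

Much less is known about how far above these bounds $\lambda_1$ can lie.
Saloff-Coste \cite[page 198]{Saloff-Coste} asked whether $\lambda_1/E$ is bounded, independently of the dimension, on isotropy irreducible spaces.
Lauret, Rossi Bertone and Tolcachier \cite{LRT} proved that $\lambda_1\leq 16E$ on the strongly isotropy irreducible ones, and completed the computation of $\lambda_1$ in the simply connected case.
Such computations rest on representation theory.
It is not available for the large families of Einstein metrics produced by K\"ahler geometry, which typically have no Killing fields and are known only through existence theorems.
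This leads to the question studied here:
\begin{quote}
\it Can one determine the spectrum of a typical K\"ahler--Einstein metric, and how large can $\lambda_1/E$ be for such a metric?
\end{quote}

We answer it for hypersurfaces of large dimension.
Let $P=G/H$ be a Hermitian symmetric space of compact type, possibly reducible, of complex dimension $N$.
We endow it with $g_P=\frac12 g_{\st}$, where $g_{\st}$ is the standard metric, so that $E(P,g_P)=1$ and $\lambda_1(P,g_P)=2$.
Let $L$ be a holomorphic line bundle with $c_1(L)=\theta c_1(P)$, $0<\theta\leq1$.
A smooth hypersurface $X\in|L|$ is Calabi--Yau if $\theta=1$ and Fano if $\theta<1$.
For instance, a hypersurface of degree $d$ in $\CP^N$ has $\theta=d/(N+1)$.
The linear system $|L|$ carries the Fubini--Study probability measure defined by the $G$-invariant inner product on $H^0(P,L)$.
We denote by $g_0$ the metric induced on $X$ by $g_P$, and by $\mu_0$ its normalized volume.

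\begin{theorem}\label{thm:main}
For every $\theta_0\in(0,1)$ there are $N_0,C>0$ with the following property.
If $N\geq N_0$ and $\theta_0\leq\theta\leq1$, then, with probability at least $1-N^{-1/20}$, a hypersurface $X\in|L|$ is smooth, carries a K\"ahler--Einstein metric $g_X$ in the K\"ahler class of $g_0$, with Einstein constant $1-\theta$, and
\begin{equation}\label{eq:main}
\left|\frac1{\sqrt{1+\lambda_k(X,g_X)}}-\frac1{\sqrt{1+\lambda_k(P,g_P)}}\right|\leq\frac{C}{\sqrt{\log N}}
\qquad\text{for all }k\geq0.
\end{equation}
Moreover, $\int_X|g_X-g_0|\,d\mu_0\leq CN^{-1/16}$, where $|\cdot|$ is the operator norm defined by $g_0$.
\end{theorem}

By the uniqueness theorems of Calabi and of Bando and Mabuchi \cite{BandoMabuchi}, the spectrum in \eqref{eq:main} does not depend on the choice of $g_X$.
The estimate gives $\lambda_k(X,g_X)/\lambda_k(P,g_P)\to1$ uniformly in any range $\lambda_k(P,g_P)=o(\log N)$.
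For example, take Yau's Ricci-flat metric on a random hypersurface of degree $N+1$ in $\CP^N$, and fix $j\geq1$.
With probability tending to one, its spectrum has a cluster at $2j+o(1)$ consisting of exactly $\binom{N+j}{j}^2-\binom{N+j-1}{j-1}^2$ eigenvalues.

Passing from $P$ to $X$ thus lowers the Einstein constant from $1$ to $1-\theta$ and hardly moves $\lambda_1$.
In particular, no inequality of Saloff-Coste's type holds for K\"ahler--Einstein manifolds.

\begin{theorem}\label{thm:ratio}
The following assertions hold.
\begin{enumerate}
\item\label{item:dense}
The closure of the set of ratios $\lambda_1/E$ of K\"ahler--Einstein Fano manifolds is $[2,\infty)$.

\item\label{item:sharp}
The supremum $\mathcal R_n$ of $\lambda_1/E$ over K\"ahler--Einstein Fano $n$-folds with very ample anticanonical bundle satisfies $\mathcal R_n/2n\to1$ as $n\to\infty$.
It is asymptotically attained by random hypersurfaces of degree $n+1$ in $\CP^{n+1}$.

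\item\label{item:Sasaki}
With probability tending to one, the link of the affine cone over such a hypersurface carries a Sasaki--Einstein metric with $E=2n$ and
$\lambda_1=(n+1)(3n+1)$.
The multiplicity of this eigenvalue is $2(n+2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The upper bound $\mathcal R_n\leq2(n+1)$ is due to Bourguignon, Li and Yau \cite{BLY}; the new part of \eqref{item:sharp} is the matching lower bound.
Without very ampleness, a volume argument of Collins, Jafferis, Vafa, Xu and Yau \cite[\S1]{CJVXY} bounds $\lambda_1/E$ in each dimension, and we do not know whether the growth remains linear.
Our method does not cover the case $\theta>1$ of negative Einstein constant.
\end{remark}

Spectra of Ricci-flat hypersurfaces have been computed numerically in low dimensions \cite{BBDO,Ashmore}.
We know of no earlier result that determines the low eigenvalues, even asymptotically, for a typical Calabi--Yau hypersurface.
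Ancona and Gayet \cite{AnconaGayet} bounded from below the spectral gap of the \emph{induced} metric on random hypersurfaces of fixed dimension and large degree.
K\"ahler--Einstein metrics are known to exist on many Fano hypersurfaces (see e.g.\ \cite{Tian,AGP}).
What we need is to locate them, with estimates that do not deteriorate with the dimension.

The proof has three steps.
First, the Newton flow of the defining section retracts almost all of $P$ onto $X$, preserving the measure and hardly expanding lengths.
The volume computation for this flow follows ideas of Nazarov, Sodin and Volberg \cite{NSV} and of Biran \cite{Biran}.
Second, the resulting Poincar\'e inequality on $(X,g_0)$, combined with the logarithmic Sobolev inequality, keeps Aubin's continuity path near $g_0$.
Third, we show that this closeness, which holds only on average, controls every eigenvalue.
The use of the isoperimetric profile in that step comes from E.~Milman \cite{Milman}, who obtained stability of the spectral gap up to constant factors.
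See \cite{GMS,Funano} for related results on the stability of higher eigenvalues.

\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} collects the standard tools.
Section~\ref{sec:random} constructs the retraction, and Section~\ref{sec:KE} estimates the K\"ahler--Einstein metric.
Theorems~\ref{thm:main} and \ref{thm:ratio} are proved in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:preliminaries}

\begin{notation}
We fix $\theta_0\in(0,1)$, assume $\theta\in[\theta_0,1]$, and write $n=N-1$.
The letter $C$ denotes constants depending only on $\theta_0$, and $N$ is large in terms of $\theta_0$.
All $L^p$ norms refer to the normalized Riemannian measure, which on $P$ is denoted by $m$.
We set $\Delta=\operatorname{div}\grad$, so the $\lambda_k$ are the eigenvalues of $-\Delta$, and $\operatorname{tr}_\omega\ddb f=\frac12\Delta f$ on a K\"ahler manifold.
\end{notation}

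\subsection{Manifolds of non-negative Ricci curvature}

Let $M$ be a closed connected Riemannian manifold with $\Ric\geq\rho\geq0$.
The Bakry--\'Emery logarithmic Sobolev inequality \cite[\S5.7]{BGL} and Jensen's inequality give
\begin{equation}\label{eq:LSI}
\rho\,\|f\|_2^2\,\log\frac{\|f\|_2}{\|f\|_1}\leq\|df\|_2^2
\qquad\text{for } 0\neq f\in H^1(M).
\end{equation}
Let $|\partial S|$ denote the outer Minkowski content of a Borel set $S$ with respect to the normalized measure.
We will use the following heat semigroup estimates of Bakry and Ledoux (see \cite{BGL} and \cite[\S3]{Milman}):
\begin{equation}\label{eq:heat}
|de^{s\Delta}f|^2\leq e^{s\Delta}|df|^2,
\qquad
\|de^{s\Delta}f\|_\infty\leq\frac{\|f\|_\infty}{\sqrt{2s}},
\qquad
\|1_S-e^{s\Delta}1_S\|_1\leq\sqrt{2s}\,|\partial S|.
\end{equation}
The spectral theorem also gives $\|f-e^{s\Delta}f\|_2^2\leq s\|df\|_2^2$ and $\|de^{s\Delta}f\|_2^2\leq\|f\|_2^2/4s$.

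The isoperimetric profile $\mathcal I(x)$ is the infimum of $|\partial S|$ over the sets of measure $x$.
It is concave on $(0,1)$, by work of Bavard--Pansu, Gallot, Bayle and others (see \cite[\S1.5]{Milman}).
Hence $\mathcal I(x)/x$ is non-increasing.

\subsection{Line bundles over Hermitian symmetric spaces}

We take $G$ simply connected, and endow $\fg=\fh\oplus\fp$ with $-\frac12$ times the Killing form.
The bundle $L$ is very ample.
It has an invariant Hermitian metric with curvature form $\theta\omega_P$, and we denote its Chern connection by $\nabla$.
Thus every holomorphic section $F$ satisfies
\begin{equation}\label{eq:Lelong}
\ddb\log|F|^2=-\theta\omega_P
\qquad\text{where }F\neq0.
\end{equation}

By the Borel--Weil theorem, the holomorphic sections are represented by the functions $a\mapsto\inner{\xi}{a\cdot v_\Lambda}$ on $G$.
Here $\xi$ runs over an irreducible unitary module $V$, and $v_\Lambda$ is a unit highest weight vector spanning an $H$-invariant line.
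For $x\in\fp$, the $j$-th covariant derivative along the geodesic $s\mapsto a\exp(sx)H$ at $s=0$ is represented by $\inner{\xi}{a\cdot x^j\cdot v_\Lambda}$.
The weight $\Lambda$ is $\theta$ times a sum of $N$ roots, and roots have length at most one.
Therefore each $x\in\fg$ acts on $V$ with norm at most $N|x|$.

\begin{lemma}\label{lem:moments}
For $x\in\fp$, one has $\inner{x\cdot v_\Lambda}{v_\Lambda}=0$, $|x\cdot v_\Lambda|^2=\frac\theta2|x|^2$, and $|x^2\cdot v_\Lambda|\leq|x|^2$.
\end{lemma}

\begin{proof}
Up to conjugation by $H$, the vector $x$ is a sum of elements of $\fp$ lying in commuting copies of $\mathfrak{su}(2)$ attached to strongly orthogonal roots \cite[Ch.~VIII, \S7]{Helgason}.
Since $v_\Lambda$ is a highest weight vector for each copy,
$\inner{\exp(sx)\cdot v_\Lambda}{v_\Lambda}=\prod_j\cos(c_js)$
for finitely many real numbers $c_j$.
Differentiating at $s=0$ gives the first identity, together with
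$|x\cdot v_\Lambda|^2=\sum c_j^2$ and $|x^2\cdot v_\Lambda|^2\leq3(\sum c_j^2)^2$.
The section with $\xi=v_\Lambda$ therefore satisfies $\log|F|^2(\exp(x)H)=-|x\cdot v_\Lambda|^2+O(|x|^4)$.
This quadratic form is $H$-invariant, hence Hermitian, and \eqref{eq:Lelong} yields $|x\cdot v_\Lambda|^2=\frac\theta2|x|^2$.
The last inequality follows.
\end{proof}

For a section $F$, the derivative $A:=\nabla F$ is a complex linear map $T_zP\to L_z$ at each point.
We write $|A|$ and $|\nabla^2F|$ for the operator norms, so that $AA^*=|A|^2\,\mathrm{Id}$, and we put
$$
Y=\frac{2|A|^2}{\theta N}.
$$

\subsection{The Monge--Amp\`ere equation on a hypersurface}

Suppose that $F$ vanishes transversally along $X$, which is then smooth and connected.
Set $h=-\log Y$ on $X$.
The map $A$ identifies the normal bundle of $X$ holomorphically with $L|_X$, and it multiplies lengths by $|A|$.
Hence the K\"ahler form $\omega_0$ of $g_0$ satisfies $\Ric(\omega_0)=(1-\theta)\omega_0+\ddb h$.

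For $0\leq t\leq1-\theta$, we look for K\"ahler forms $\omega_t=\omega_0+\ddb\varphi_t$ whose normalized volume is
\begin{equation}\label{eq:MA}
\mu_t=e^{u_t+h}\mu_0,
\qquad\text{where}\quad
u_t=-t\varphi_t-\log\int_Xe^h\,d\mu_0.
\end{equation}
A solution satisfies
$\Ric(\omega_t)=t\omega_t+(1-\theta-t)\omega_0\geq t\omega_t$,
and it is K\"ahler--Einstein when $t=1-\theta$.
We denote its Laplacian by $\Delta_t$.
The next statement is the usual continuity method \cite{Yau,Aubin}; see also \cite{BandoMabuchi} and \cite[Ch.~6]{Tian}.
The integral in it equals $t$ times Aubin's functional $I(\varphi_t)$.

\begin{theorem}[Yau, Aubin]\label{thm:continuity}
Equation \eqref{eq:MA} has a solution for $t=0$.
If $\theta<1$, there are $T\in(0,1-\theta]$ and solutions for $0\leq t<T$, with $t\mapsto u_t\in C^\infty(X)$ continuous, having the following property.
If $\int u_t\,(d\mu_t-d\mu_0)$ stays bounded above as $t\to T$, then $T=1-\theta$, and $\varphi_t$ converges smoothly, along a sequence $t\to T$, to a solution for $t=1-\theta$.
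\end{theorem}

Let $a_1,\dots,a_n$ be the eigenvalues of $\omega_t$ with respect to $\omega_0$.
We set
$$
w=u_t+h=\sum_i\log a_i,
\qquad
\alpha=\max\{1,a_1,\dots,a_n\},
\qquad
\beta=\max\{1,a_1^{-1},\dots,a_n^{-1}\}.
$$
Let $\Psi(a)=a-1-\log a$, which is convex and non-negative.

\begin{lemma}\label{lem:pointwise}
Every solution of \eqref{eq:MA} satisfies
$$
\tfrac12\Delta_0\varphi_t\geq\max\{w,-n\}+\Psi(\alpha),
\qquad\qquad
\tfrac12\Delta_t\varphi_t\leq w-\Psi(\beta).
$$
\end{lemma}

\begin{proof}
We have $\frac12\Delta_0\varphi_t=\sum a_i-n=w+\sum\Psi(a_i)$.
Both $\sum a_i$ and $\sum\Psi(a_i)$ are at least $\Psi(\alpha)$.
Likewise, $\frac12\Delta_t\varphi_t=n-\sum a_i^{-1}=w-\sum\Psi(a_i^{-1})$.
\end{proof}

\section{Random hypersurfaces}\label{sec:random}

In this section we isolate the properties of a random section that will be needed.
Everything after Proposition~\ref{prop:regular} is deterministic.

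\subsection{Regular sections}

\begin{definition}
We call $F\in H^0(P,L)$ \emph{regular} if it vanishes transversally and
\begin{enumerate}
\item[(R1)] $|\nabla^2F|\leq N^{3/5}$ everywhere on $P$;
\item[(R2)] the set $B=\{|F|>N^{1/10}\}\cup\{Y\notin[\frac12,2]\}$ has measure $m(B)\leq N^{-10}$;
\item[(R3)] $\int_Xh^2(1+e^{2h})\,d\mu_0\leq N^{-1/2}$.
\end{enumerate}
\end{definition}

Let $\xi$ be a standard complex Gaussian vector in $V$, and let $F$ be the corresponding section.
Its zero set has the law used in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:regular}
The section $F$ is regular with probability at least $1-N^{-1/20}$.
\end{proposition}

\begin{proof}
Transversality holds almost surely by Bertini's theorem.

For (R1), let $\mathcal S\subset V$ consist of the vectors $\exp(y)\cdot x^j\cdot v_\Lambda$ with $j\in\{0,2\}$, $x,y\in\fp$, $|x|\leq1$ and $|y|\leq\pi\sqrt{2N}$.
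By Myers' theorem, the points $\exp(y)H$ cover $P$.
The symmetric part of $\nabla^2F$ is controlled by its diagonal values, and the skew part is bounded by $|F|$.
Hence $\sup|\nabla^2F|\leq2\sup_{\zeta\in\mathcal S}|\inner\xi\zeta|$.
The set $\mathcal S$ lies in the unit ball by Lemma~\ref{lem:moments}.
Its parametrization by $(x,y)$ is $CN^3$-Lipschitz, so it is covered by $(CN^4/r)^{4N}$ balls of radius $r$ for every $r\leq2$.
Dudley's entropy bound \cite[Ch.~2]{AzaisWschebor} gives $\EE\sup|\nabla^2F|\leq C\sqrt{N\log N}$.

By Lemma~\ref{lem:moments}, at a fixed point $F$ is a standard complex Gaussian, independent of $A$.
The entries of $A$ in a unitary basis are independent complex Gaussians of variance $\theta/2$.
Thus $NY$ has the Gamma distribution with parameter $N$, and
$\EE\,m(B)\leq e^{-N^{1/5}}+2e^{-N/C}$.

Finally, the volume of $X$ does not depend on $F$, and the Jacobian of $F$ along $X$ is $|A|^2$.
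The Kac--Rice formula \cite[Ch.~6]{AzaisWschebor} therefore gives, for $\psi\geq0$,
\begin{equation}\label{eq:KacRice}
\EE\int_X\psi(Y)\,d\mu_0=\EE\big(Y\psi(Y)\big),
\end{equation}
where on the right $Y$ is evaluated at a fixed point.
Since $Y\log^2Y\leq(Y-1)^2$, the integral in (R3) has expectation at most
$$
\EE(Y-1)^2+\EE(1-Y^{-1})^2=\frac1N+\frac{N+2}{(N-1)(N-2)}.
$$
Markov's inequality, applied to these three expectations, proves the assertion.
\end{proof}

\subsection{The retraction}

From now on $F$ is a fixed regular section.

\begin{proposition}\label{prop:retraction}
There are an open set $U\supset P\smallsetminus B$ of full measure and a continuous map $p:U\to X$ with the following properties.
\begin{enumerate}
\item\label{item:measure} $p_*m=\mu_0$.
\item\label{item:displacement} $\dist(z,p(z))\leq CN^{-2/5}$ for all $z\notin B$.
\item\label{item:extension} For each Lipschitz function $f$ on $(X,g_0)$ there is a Lipschitz function $\tilde f$ on $P$ with
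$$
\|\tilde f-f\circ p\|_2\leq N^{-5}\|f\|_\infty,
\qquad
\|d\tilde f\|_2\leq(1+CN^{-3/10})\|df\|_2+CN^{-9/2}\|f\|_\infty.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
On $\{A\neq0\}$ consider the Newton field $Z=-A^*F/|A|^2$, with flow $\Phi_s$.
We have $\nabla_ZF=-F$ and $|Z|=|F|/|A|$.
In particular $|F\circ\Phi_s|=e^{-s}|F|$.
Let $U$ be the set of points whose trajectory exists for all $s\geq0$.
For small $r>0$, transversality bounds $|A|$ from below on $\{|F|\leq r\}$.
This set is therefore contained in $U$, and $\Phi_s$ converges uniformly on it.
It follows that $U$ is open and that $p=\lim_{s\to\infty}\Phi_s$ is a continuous retraction onto $X$.

We first prove \eqref{item:measure}.
The field $\Xi=\grad\log|F|^2=2A^*F/|F|^2$ is a negative multiple of $Z$.
By \eqref{eq:Lelong}, it has constant divergence $-2\theta N$.
It is normal to $\Sigma_r=\{|F|=r\}$, and its forward flow is a diffeomorphism from $\Sigma_r\times(0,\infty)$ onto $U\cap\{|F|>r\}$.
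In these coordinates the volume element is $e^{-2\theta Ns}|\Xi|\,d\vol_{\Sigma_r}ds$.
Since $p$ is constant on trajectories, every continuous $f$ on $X$ satisfies
\begin{equation}\label{eq:flux}
2\theta N\int_{U\cap\{|F|>r\}}f\circ p\;d\vol_P=\int_{\Sigma_r}(f\circ p)\,|\Xi|\,d\vol_{\Sigma_r}.
\end{equation}
For $f=1$, the right-hand side equals $2\theta N\vol\{|F|>r\}$ by the divergence theorem, so $U$ has full measure.
As $r\to0$, the hypersurface $\Sigma_r$ is asymptotic to the normal circle bundle of $X$ of radius $r/|A|$, while $|\Xi|=2|A|/r$.
Thus the right-hand side of \eqref{eq:flux} tends to $4\pi\int_Xf\,d\vol_{g_0}$.
Hence the probability measure $p_*m$ is a multiple of $\mu_0$, and so equals it.

Next let $W=\{|F|<3N^{1/10},\ Y>\frac15\}$, which contains $P\smallsetminus B$.
Along a trajectory starting in $W$, (R1) gives
$$
\Big|\frac{d}{ds}|A|^2\Big|\leq2|A|\,N^{3/5}|Z|\leq6N^{7/10}e^{-s}.
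$$
Thus $|A|^2\geq\theta N/20$ along the whole trajectory.
It follows that $W\subset U$ and that the trajectory has length at most $CN^{-2/5}$, which proves \eqref{item:displacement}.
Furthermore,
$$
\nabla_xZ=-\frac{A^*Ax+(\nabla_xA)^*F}{|A|^2}+\frac{2\,x(|A|)}{|A|^3}A^*F.
$$
The term $A^*Ax$ has a favorable sign, so along the trajectory
$$
\inner{\nabla_xZ}{x}\leq\frac{3N^{3/5}|F|}{|A|^2}|x|^2\leq CN^{-3/10}e^{-s}|x|^2.
$$
Gr\"onwall's inequality yields $|d\Phi_s|\leq1+CN^{-3/10}$ on $W$ for all $s$.
By lower semicontinuity of length, $p:W\to(X,g_0)$ is locally Lipschitz with the same constant.

Finally, let $\chi:P\to[0,1]$ be a product of fixed cutoff functions of $N^{-1/10}|F|$ and of $Y$.
We take it equal to one off $B$ and supported in $\{|F|\leq2N^{1/10},\ \frac14\leq Y\leq3\}\subset W$.
By (R1), $|d\chi|\leq C\sqrt N$.
Then (R2) gives $\|1-\chi\|_2\leq N^{-5}$ and $\|d\chi\|_2\leq CN^{-9/2}$.
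The chain rule and \eqref{item:measure} show that $\tilde f=\chi\cdot(f\circ p)$ satisfies \eqref{item:extension}.
\end{proof}

Applying the inequality $\Var_m\tilde f\leq\frac12\|d\tilde f\|_2^2$, we obtain
$$
\sqrt{\Var_{\mu_0}f}\leq\frac{1+CN^{-3/10}}{\sqrt2}\|df\|_2+CN^{-9/2}\|f\|_\infty.
$$
We square this, using $(x+y)^2\leq(1+N^{-1/2})x^2+(1+N^{1/2})y^2$.
The result is a Poincar\'e inequality with a small defect, valid for every Lipschitz $f$ on $X$:
\begin{equation}\label{eq:Poincare}
\Var_{\mu_0}f\leq\frac{1+N^{-1/4}}2\int_X|df|_{g_0}^2\,d\mu_0+N^{-8}\|f\|_\infty^2.
\end{equation}

\section{The K\"ahler--Einstein metric}\label{sec:KE}

Our aim in this section is the following result.

\begin{theorem}\label{thm:KE}
If $F$ is regular, then \eqref{eq:MA} has a solution for $t=1-\theta$ such that, writing $\mu=\mu_{1-\theta}$,
$$
\int_X(\alpha-1)\,d\mu_0+\int_X(\beta-1)\,d\mu+\int_X|e^w-1|\,d\mu_0\leq CN^{-1/16}.
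$$
\end{theorem}

Put $\eta=N^{-1/4}$ and $b=\theta_0/4$.
By (R3), the functions $h$, $he^h$ and $e^h-1$ have norm at most $\eta$ in $L^2(\mu_0)$.
Given a solution of \eqref{eq:MA}, we abbreviate $u=u_t$ and define
\begin{gather*}
v=\min\{\max\{u,-n\},b\},
\qquad
y=(u-b)_+,
\\
Q=\int v^2\,d\mu_0,
\qquad
R=\int y\,d\mu_t,
\qquad
\sigma=\mu_t\{u>b\}.
\end{gather*}
The truncation at $-n$ makes the defect in \eqref{eq:Poincare} harmless, and it matches the first inequality of Lemma~\ref{lem:pointwise}.

We have $e^v-e^{-n}\leq e^u\leq e^v+ye^u$, and also $e^v\leq2$ and $1+v\leq e^v\leq1+v+v^2$.
We integrate the first pair of inequalities against $e^h\mu_0$, over $X$ and over $\{u>b\}$.
Since $\mu_t(X)=1$, this gives
\begin{equation}\label{eq:normalization}
-(Q+R+2\eta)\leq\int v\,d\mu_0\leq3\eta,
\qquad\qquad
\sigma\leq\frac{2Q}{b^2}+2\eta+R.
\end{equation}

\begin{lemma}\label{lem:gap}
There is $\delta>0$, depending only on $\theta_0$, such that every solution of \eqref{eq:MA} with $0<t\leq1-\theta$ and $Q+R\leq\delta$ satisfies $Q+R\leq C\eta$.
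\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:tail}
R\leq Q+\eta.
\end{equation}
We may assume $R\geq\eta$, so that $\sigma>0$.
In this paragraph all norms refer to $\omega_t$.
Lemma~\ref{lem:pointwise} gives $-\Delta_tu\leq2tw$, whence $\|dy\|_2^2\leq2t\int wy\,d\mu_t$.
We apply \eqref{eq:LSI} with $\rho=t$, using $\|y\|_1=R\leq\sqrt\sigma\,\|y\|_2$.
The factor $t$ cancels, and we get
$$
\log(1/\sigma)\,\|y\|_2^2\leq4\int wy\,d\mu_t.
$$
Where $h\leq u$ we have $wy\leq2(y+b)y$, and where $h>u$ we have $wye^w\leq2h^2e^{2h}$.
Thus the right-hand side is at most $8(\|y\|_2^2+bR+\eta^2)\leq8\|y\|_2^2+4R$.
By \eqref{eq:normalization}, if $\delta$ is small and $N$ is large, then $\log(1/\sigma)-8\geq16/b^2$.
Consequently $R^2\leq\sigma\|y\|_2^2\leq b^2\sigma R/4$.
Using \eqref{eq:normalization} again, we find $R\leq\frac12(Q+\eta+R)$, which is \eqref{eq:tail}.

We now work with $\omega_0$.
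By \eqref{eq:normalization} and \eqref{eq:tail}, $|\int v\,d\mu_0|\leq2Q+3\eta$.
Lemma~\ref{lem:pointwise} gives
$$
-\tfrac12\Delta_0u\geq t\max\{w,-n\}\geq t(v-|h|).
$$
We multiply by $b-v\geq0$ and integrate by parts.
Since $t\leq1-\theta_0$ and $Q\leq1$, we obtain
\begin{align*}
\frac12\int|dv|_{g_0}^2\,d\mu_0
&\leq t\int(|h|-v)(b-v)\,d\mu_0
\\
&\leq t\big(Q+b(2Q+3\eta)+2\eta\big)
\leq\Big(1-\frac{\theta_0}2\Big)Q+3\eta.
\end{align*}
Because $\|v\|_\infty\leq n$, inequality \eqref{eq:Poincare} now yields
$$
Q=\Big(\int v\,d\mu_0\Big)^2+\Var_{\mu_0}v\leq8Q^2+\Big(1-\frac{\theta_0}2\Big)Q+C\eta.
$$
If $\delta\leq\theta_0/32$, then $8Q^2\leq\theta_0Q/4$, and so $Q\leq C\eta$.
Together with \eqref{eq:tail}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
We claim that there is a solution for $t=1-\theta$ with $Q+R\leq C\eta$.
For $t=0$, the function $u$ is a constant of absolute value at most $2\eta$.
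Thus $Q+R\leq4\eta^2$, which settles the case $\theta=1$.

Let $\theta<1$, and consider the path in Theorem~\ref{thm:continuity}.
The quantity $Q+R$ is continuous in $t$, and by Lemma~\ref{lem:gap} it omits the non-empty interval $(C\eta,\delta]$.
Hence $Q+R\leq C\eta$ for all $t<T$.
In particular $\int u\,d\mu_t\leq b+R$ is bounded, and $|u|<b$ on a set of $\mu_0$-measure at least $\frac12$.
Since $\Delta_0\varphi_t\geq-2n$, we have $\|\Delta_0\varphi_t\|_{L^1(\mu_0)}\leq4n$.
The Green operator of $g_0$ is bounded on $L^1$, so $u-\int u\,d\mu_0$ is bounded in $L^1(\mu_0)$, independently of $t$.
(This bound may depend on $X$.)
It follows that $\int u\,d\mu_0$ is bounded as well.
Theorem~\ref{thm:continuity} now proves the claim.

For this solution, \eqref{eq:normalization} gives $\sigma+|\int v\,d\mu_0|\leq C\eta$.
Integrating the inequalities of Lemma~\ref{lem:pointwise}, we get
$$
\int\Psi(\alpha)\,d\mu_0\leq\int(|h|-v)\,d\mu_0\leq C\eta,
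\qquad\qquad
\int\Psi(\beta)\,d\mu\leq\int we^w\,d\mu_0.
$$
To bound the last integral, we split $X$ into the sets $\{h>u\}$, $\{h\leq u\leq b\}$ and $\{h\leq u,\ u>b\}$.
This gives
$$
\int we^w\,d\mu_0\leq2\int|h|e^{2h}\,d\mu_0+4\int|v|\,d\mu_0+2(b\sigma+R)\leq C\sqrt\eta.
$$
The function $\Psi$ is convex, increases on $[1,\infty)$, and satisfies $\Psi(1+x)\geq x^2/4$ for $0\leq x\leq1$.
By Jensen's inequality, the first two integrals in the statement are at most $C\eta^{1/4}=CN^{-1/16}$.
Finally,
$$
\int|e^w-1|\,d\mu_0=2\int(1-e^w)_+\,d\mu_0\leq2\int(|v|+|h|)\,d\mu_0\leq C\sqrt\eta,
$$
and the proof is complete.
\end{proof}

\begin{remark}
In the Calabi--Yau case there is an explicit estimate valid for every $N\geq2$.
The proof of Lemma~\ref{lem:pointwise} gives $\int\sum_i\Psi(a_i)\,d\mu_0=\log\int e^h\,d\mu_0-\int h\,d\mu_0$.
By \eqref{eq:KacRice} and Jensen's inequality, the eigenvalues of Yau's metric with respect to $g_0$ therefore satisfy
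$$
\EE\int_X\sum_{i=1}^n(a_i-1-\log a_i)\,d\mu_0\leq\EE(Y\log Y)\leq\frac1N.
$$
\end{remark}

\section{Uniform bounds for the eigenvalues}\label{sec:bounds}

The preceding estimates say nothing about a small exceptional part of $X$, where an eigenfunction could in principle concentrate.
We now use the sign of the Ricci curvature to exclude this.

\subsection{A dimension-free comparison of spectra}

\begin{definition}
Let $M_1,M_2$ be closed connected Riemannian manifolds.
We call them \emph{$\ee$-close} if there is a probability measure $\gamma$ on $M_1\times M_2$, whose marginals are the normalized volumes, with the following property.
Whenever $\{i,j\}=\{1,2\}$ and $f\in C^\infty(M_i)$ satisfies $|f|\leq1$ and $|df|\leq1$, there is $f'\in H^1(M_j)$ with
$$
\|f-f'\|_{L^2(\gamma)}\leq\ee,
\qquad\qquad
\|df'\|_2\leq\|df\|_2+\ee.
$$
\end{definition}

Throughout this subsection, $M_1$ and $M_2$ are $\ee$-close, $\Ric_{M_1}\geq1$, $\Ric_{M_2}\geq0$, and $\ee$ is smaller than a universal constant.
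We set
$$
\kappa=\tfrac1{10}\sqrt{\log(1/\ee)},
\qquad\qquad
\nu=\sqrt\ee.
$$

\begin{lemma}\label{lem:isoperimetry}
The isoperimetric profiles of $M_1$ and $M_2$ satisfy $\mathcal I(x)\geq\kappa x$ for $0<x\leq\nu$.
\end{lemma}

\begin{proof}
Since $\mathcal I(x)/x$ is non-increasing, it suffices to treat $x=\nu$.
Suppose that $S\subset M_i$ has measure $\nu$ and $|\partial S|\leq\kappa\nu$.
Let $f=e^{s\Delta}1_S$ with $s=1/(4\kappa^2)$.
Then $\|f\|_1=\nu$ and $\|df\|_2^2\leq\kappa^2\nu$.
By \eqref{eq:heat}, we have $|f|,|df|\leq2\kappa$ and
$$
\|f\|_2^2=\nu-\tfrac12\|1_S-e^{2s\Delta}1_S\|_1\geq\nu-\sqrt s\,\kappa\nu=\nu/2.
$$
If $i=1$, put $f'=f$.
If $i=2$, closeness applied to $f/2\kappa$ provides $f'\in H^1(M_1)$ with both errors at most $2\kappa\ee\leq\nu/4$.
In either case,
$$
\|f'\|_1\leq2\nu,
\qquad
\|f'\|_2\geq\sqrt\nu/2,
\qquad
\|df'\|_2\leq2\kappa\sqrt\nu.
$$
Now \eqref{eq:LSI} on $M_1$ gives $\frac14\log(1/\ee)-\log4\leq16\kappa^2=\frac4{25}\log(1/\ee)$, which is false for small $\ee$.
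\end{proof}

\begin{proposition}\label{prop:comparison}
For every $k\geq0$,
$$
\left|\frac1{\sqrt{1+\lambda_k(M_1)}}-\frac1{\sqrt{1+\lambda_k(M_2)}}\right|\leq\frac6\kappa.
$$
\end{proposition}

\begin{proof}
Regard $\mathcal B_i=\{f\in H^1(M_i):\|f\|_2^2+\|df\|_2^2\leq1\}$ as a subset of $L^2(\gamma)$.
It is an ellipsoid with semi-axes $(1+\lambda_k(M_i))^{-1/2}$, $k\geq0$.
These numbers are its Kolmogorov widths:
$$
\frac1{\sqrt{1+\lambda_k(M_i)}}=\inf_{\dim\mathcal V\leq k}\ \sup_{f\in\mathcal B_i}\ \dist(f,\mathcal V),
$$
where $\mathcal V$ runs over the linear subspaces of $L^2(\gamma)$.
It therefore suffices to show that every smooth $f\in\mathcal B_i$ lies within $6/\kappa$ of $\mathcal B_j$.

Let $\bar f$ be the truncation of $f$ at the levels $\pm\nu^{-1/2}$.
The difference $r=f-\bar f$ vanishes outside a set of measure at most $\nu$.
The coarea formula and Lemma~\ref{lem:isoperimetry} give
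$\kappa\|r\|_2^2\leq\|d(r^2)\|_1\leq2\|r\|_2\|dr\|_2$,
so $\|r\|_2\leq2/\kappa$.

The function $\hat f=e^{\Delta/\kappa^2}\bar f$ belongs to $\mathcal B_i$ and lies within $1/\kappa$ of $\bar f$.
By \eqref{eq:heat}, $|\hat f|,|d\hat f|\leq\kappa\nu^{-1/2}$.
Closeness applied to $\sqrt\nu\hat f/\kappa$ thus provides a counterpart $f'\in H^1(M_j)$ of $\hat f$, with both errors at most $\kappa\ee^{3/4}\leq1/\kappa$.
Then $\|f-f'\|_{L^2(\gamma)}\leq4/\kappa$.
Moreover $f'\in(1+2/\kappa)\mathcal B_j$, so $f'$ lies within $2/\kappa$ of $\mathcal B_j$.
\end{proof}

\subsection{The spectrum of a regular hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regular}, it is enough to consider the zero set of a regular section.
Let $g_X$ be the metric given by Theorem~\ref{thm:KE}, and let $\tau=CN^{-1/16}$ be the bound in that theorem.
We have $\beta^{-1}g_0\leq g_X\leq\alpha g_0$, and the integrals of a function bounded by one against $\mu$ and $\mu_0$ differ by at most $\tau$.
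Since $|g_X-g_0|\leq\alpha-1+\min\{1,\beta-1\}$, the last assertion of the theorem follows.

We claim that $(P,g_P)$ and $(X,g_X)$ are $N^{-1/40}$-close.
By Proposition~\ref{prop:comparison}, this implies \eqref{eq:main}.
To define $\gamma$, place the measure $\min\{1,e^{w\circ p}\}\,m$ on the graph of $p$, and couple the remaining parts of $m$ and $\mu$ independently.
This is possible because $p_*m=\mu_0$.
The complement of the graph has $\gamma$-measure at most $\tau$.

Let $f\in C^\infty(X)$ satisfy $|f|\leq1$ and $|df|_{g_X}\leq1$.
Then
$$
\int|df|_{g_0}^2\,d\mu_0\leq\int\alpha\,|df|_{g_X}^2\,d\mu_0\leq\int|df|_{g_X}^2\,d\mu+2\tau.
$$
Hence the function $f'=\tilde f$ from Proposition~\ref{prop:retraction}\eqref{item:extension} satisfies both requirements with error $C\sqrt\tau$.

Conversely, let $f\in C^\infty(P)$ satisfy $|f|\leq1$ and $|df|\leq1$.
Put $s=N^{-2/5}$, $f_s=e^{s\Delta}f$, $q=e^{s\Delta}|df|^2$, and $f'=f_s|_X$.
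By \eqref{eq:heat}, $|df_s|^2\leq q\leq1$ and $|dq|\leq N^{1/5}$.
Proposition~\ref{prop:retraction} and (R2) give
$$
\int|df'|_{g_X}^2\,d\mu
\leq\int\beta q\,d\mu
\leq\int q\circ p\;dm+2\tau
\leq\int q\,dm+CN^{-1/5}+2\tau,
$$
and $\int q\,dm=\|df\|_2^2$.
In the same way,
$$
\|f-f'\|_{L^2(\gamma)}\leq\|f-f_s\|_2+\|f_s-f_s\circ p\|_2+2\sqrt\tau\leq CN^{-1/5}+2\sqrt\tau.
$$
All errors are at most $C\sqrt\tau\leq N^{-1/40}$, as claimed.
\end{proof}

\subsection{The first eigenvalue over the Einstein constant}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Take $P=\CP^{n+1}$ and $L=\mathcal O(d)$ with $\theta_0(n+2)\leq d\leq n+1$.
Theorem~\ref{thm:main} gives, with probability tending to one,
\begin{equation}\label{eq:ratio}
\frac{\lambda_1(X,g_X)}{E(X,g_X)}=\frac{2(n+2)}{n+2-d}\Big(1+O\big((\log n)^{-1/2}\big)\Big).
\end{equation}
Given $\rho>2$, choose $d$ with $d/(n+2)\to1-2/\rho$.
Then \eqref{eq:ratio} tends to $\rho$.
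Since $\lambda_1\geq2E$ on every K\"ahler--Einstein Fano manifold, this proves \eqref{item:dense}.

For $d=n+1$, the bundle $-K_X=\mathcal O_X(1)$ is very ample, and \eqref{eq:ratio} gives $\mathcal R_n\geq(2-o(1))n$.
For the upper bound we recall the theorem of \cite{BLY}.
Suppose that a compact $n$-fold is holomorphically immersed in $\CP^r$ and lies in no hyperplane.
Then every K\"ahler metric in the class $2\pi c_1(\mathcal O(1))$ has $\lambda_1\leq2n(r+1)/r$.
We apply this to the anticanonical embedding of a K\"ahler--Einstein manifold with $E=1$.
As $r\geq n$, we get $\mathcal R_n\leq2(n+1)$, which proves \eqref{item:sharp}.

For \eqref{item:Sasaki}, keep $d=n+1$.
The link is the unit circle bundle of $K_X=\mathcal O_X(-1)$.
It carries the standard Sasaki--Einstein metric with $E=2n$, whose transverse metric is the multiple of $g_X$ with Einstein constant $2n+2$.
We decompose the complex functions on the link under the circle action.
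The invariant ones come from $X$, and by \eqref{eq:ratio} their first positive eigenvalue is $(4+o(1))n^2$.

The functions of weight $j\geq1$ are the sections of $\mathcal O_X(j)$, and they have Reeb charge $q=j(n+1)$.
By the Bochner--Kodaira identity, $-\Delta$ acts on them as $q(q+2n)$ plus a positive multiple of $\bar\partial^*\bar\partial$ (compare \cite{GMSY}).
Negative weights are obtained by conjugation.
The lowest eigenvalue of non-zero weight is therefore $(n+1)(3n+1)$, with multiplicity $2\dim H^0(X,\mathcal O_X(1))=2(n+2)$.
For large $n$ it lies below $(4+o(1))n^2$, so it is the first eigenvalue.
\end{proof}

\begin{remark}
The hypersurfaces of degree $n+1$ also have small diameter $D$.
Use Lemma~\ref{lem:isoperimetry} with $\ee=N^{-1/40}$.
By the Bishop--Gromov inequality, a ball $S$ of radius $r$ in $(X,g_X)$ has $|\partial S|\leq2n\mu(S)/r$.
Hence every ball of radius $r=3n/\kappa$ has measure greater than $\nu$.
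The Poincar\'e inequality for a distance function then gives $\nu^2(D-2r)_+^2\leq1/\lambda_1\leq1$, so $D\leq Cn/\sqrt{\log n}$.
Here $E=1/(n+2)$.
After rescaling to the Einstein constant $2n-1$ of the unit sphere of the same dimension, these K\"ahler--Einstein manifolds have diameter at most $C/\sqrt{\log n}$.
Thus the lower diameter bound for K\"ahler--Einstein manifolds in \cite[\S1]{CJVXY} cannot be made independent of the dimension.
\end{remark}

\end{document}
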